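# Quantum capacity of readout from Raman atomic memory with four-wave mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an exact solution of the Hamiltonian design problem for phase-matched readout from a Raman atomic memory, where anti-Stokes scattering with coupling $\chi$ is accompanied by Stokes scattering with coupling $\xi$. At every detuning, one temporal mode of the anti-Stokes light is a copy of the spin wave amplified at the quantum limit, with gain $1+\xi^2/\chi^2$. Further modes record part of the noise. Together they raise the quantum capacity to $\chi^2\ln(\chi^2/\xi^2)/(\chi^2-\xi^2)$ nats per spin-wave mode, which is positive even when Stokes scattering dominates. We prove that no pulse shape, medium or decoder does better at the same or a larger coupling ratio. We also find the capacity at finite energy and the capacity of write-in followed by readout. In the single-mode model with losses, the capacity is positive exactly when more than half of the anti-Stokes emission is collected, whatever the Stokes coupling.

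## 1. Introduction

A quantum memory keeps a state of light until it is needed [1]. Repeaters and synchronized photon sources rely on this ability [2]. Raman memories in warm vapors are attractive for these tasks because they are simple, broadband and spatially multimode.

Their main weakness is four-wave mixing. The read beam converts spin waves into anti-Stokes photons, but it also creates new spin waves through Stokes scattering. Dąbrowski, Chrapkiewicz and Wasilewski [3] tuned the balance of the two processes with the detuning, realizing the Hamiltonian design proposed in [4]. Using the description of [5], they found that the Stokes process adds gain at the price of noise that keeps accumulating during the pulse.

This noise limits the fidelity of storage [6] and has destroyed the antibunching of stored photons [7]. It has been suppressed with polarization selection [8], cavities [9] and absorption of the unwanted field [10]. Noise and fidelity have also been calculated for cavity memories [11,12]. To our knowledge, no earlier work determines how much quantum information survives the Stokes coupling that remains, or which design preserves the most.

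In this paper we answer both questions. Let $\rho=\xi^2/\chi^2$. We show that the quantum capacity of the anti-Stokes readout, optimized over all phase-matched designs whose coupling ratio is at least $\rho$, is

$$
Q_{\rm R}=\frac{\ln(1/\rho)}{1-\rho}\tag{1}
$$

nats per spin-wave mode, with $Q_{\rm R}=1$ at $\rho=1$. It is approached with a rectangular read pulse and explicit temporal modes. The first of these modes already reaches the amplifier limit of Caves [13]. By comparison, emptying the memory into the mode shaped like the signal gives zero capacity for $\rho\ge\sqrt2-1$.

Several earlier ideas are close to ours. Filters that decay faster than the signal are known in the estimation of an oscillator's initial state [14,15], and an oscillator can be entangled with its output field at any temperature [16]. Exact capacities are known for quantum-limited attenuators and amplifiers [17–19], and recently for Gaussian channels with low noise [20,21]. Our channel has one input, many correlated outputs and arbitrarily strong noise. We use the method of degradable extensions [20,22], an entropy integral of the type used in [20], and the shift model of a contraction [23]. In the thick medium our modes are a Crofoot transform [24] of the natural ones.

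Section 2 introduces the model and two inequalities obeyed by every design. Section 3 constructs the readout modes. In Sec. 4 we evaluate the capacity, prove its optimality, and include write-in and losses. Section 5 gives the conclusions.

## 2. Theory

We consider one transverse mode, since the others are independent copies. Let $a$ and $s$ be the anti-Stokes and Stokes fields in the co-moving frame, and let $b$ be the spin wave on $0\le z\le1$. For phase-matched scattering, the Hamiltonian $i\hbar(\chi a^\dagger b+\xi s^\dagger b^\dagger)+\mathrm{H.c.}$ gives

$$
\partial_z a=\chi b,\qquad \partial_z s^\dagger=\xi b,\qquad \partial_t b=-\chi a+\xi s^\dagger .\tag{2}
$$

We call this the thick medium. The model of [3] keeps a single spin-wave mode, and we call it the thin medium:

$$
a_{\rm out}=a_{\rm in}+\chi b,\qquad s^\dagger_{\rm out}=s^\dagger_{\rm in}+\xi b,\qquad
\dot b=-\tfrac{\kappa}{2}b-\chi a_{\rm in}+\xi s^\dagger_{\rm in},\tag{3}
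$$

with $\kappa=\chi^2-\xi^2$. Both fields enter in the vacuum state. The receiver obtains the anti-Stokes field and the Stokes field is discarded, as is usual in memory experiments.

By a *design* we mean either model, run for any finite time, with the following freedom:

- The couplings may vary in space and time, provided that $r(t)=\xi/\chi$ is independent of $z$ and $r(t)^2\ge\rho>0$. Thus $\rho$ is the smallest ratio that the available detunings allow.
- The atoms may undergo any further linear phase-insensitive dynamics. Examples are level shifts, diffusion, damping and incoherent pumping.
- Any $M$ spin-wave modes $b_j$ carry the signal. The other atomic modes and the reservoirs are in an independent phase-insensitive Gaussian state.

A filter $f(t)$ selects the operator $a_{\rm out}[f]=\int f(t)a_{\rm out}(t)\,dt$. By linearity,

$$
a_{\rm out}[f]=\sum_j\beta_jb_j+a_{\rm in}[\alpha]+s_{\rm in}^\dagger[\sigma]+\dots,
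$$

where the dots stand for other atomic and reservoir operators. The coefficients $\beta,\alpha,\sigma$ are linear in $f$. We define the gain $G=\|\beta\|^2$ and the noise $N=\langle a_{\rm out}[f]^\dagger a_{\rm out}[f]\rangle$, evaluated with empty signal modes. On a finite-dimensional space of filters, the map $\beta(f)$ and the quadratic form $N(f)$ determine the Gaussian channel.

The combination $s-r(t)a^\dagger$ is unchanged by the medium. Its commutator with $a_{\rm out}[f]$ can therefore be evaluated at the exit or at the entrance. This gives $rf=\sigma+r\alpha$, so that $\sigma=r(t)v$ with $v=f-\alpha$. Independent inputs contribute nonnegative terms to the normally and antinormally ordered moments, and hence

$$
N\ge\rho\|v\|^2,\qquad N+\|f\|^2\ge\|\alpha\|^2+G.\tag{4}
$$

These are the only properties of a design that our upper bound uses.

For one normalized filter, the difference $G-N$ classifies the channel. It breaks entanglement if and only if $G-N\le0$ [25]. It is antidegradable, and so has zero quantum capacity, if and only if $G-N\le1/2$ [26,27]. The largest value, $G-N=1$, is the quantum-limited amplifier. By Eq. (4), this value requires $\alpha=0$ and therefore $N\ge\rho$.

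It will be convenient to define functions $h$ and $h^+$ by

$$
f=h+\rho h^+,\qquad v=h-h^+,\qquad\text{so that}\quad \alpha=(1+\rho)h^+ .
$$

Since $\|f\|^2+\rho\|v\|^2=(1+\rho)(\|h\|^2+\rho\|h^+\|^2)$, the second inequality in Eq. (4) becomes

$$
G+(1+\rho)\|h^+\|^2\le(1+\rho)\|h\|^2+\big(N-\rho\|v\|^2\big).\tag{5}
$$

Let us now turn to the capacity. The coherent information is $I=S(B)-S(RB)$, where $B$ is the output and $R$ purifies the input. For a Gaussian channel with finitely many modes, the energy-constrained quantum capacity is the maximum of $I$ per use over arbitrarily many uses [19]. We allow on average $\bar n$ excitations per signal mode and take the supremum over finite sets of filters. The unconstrained capacity is the limit $\bar n\to\infty$.

We need $I$ for one thermal input and $K$ orthonormal output modes $d_i$. Let $g$ be their vector of signal amplitudes and $n_{ij}=\langle d_j^\dagger d_i\rangle$ their noise matrix. A thermal mode with $\nu$ quanta has entropy $\int_0^1\ln(1+\nu/u)\,du$, so

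$$
S(B)=\int_0^1\ln\frac{\det(n+\bar n gg^\dagger+u)}{u^K}\,du .
$$

The operators $(d_1,\dots,d_K,R^\dagger)$ have the commutator matrix $Z=\mathrm{diag}(1,\dots,1,-1)$ and the moment matrix

$$
\Gamma=\begin{pmatrix}n+\bar n gg^\dagger&\sqrt{\bar n(\bar n+1)}\,g\\ \sqrt{\bar n(\bar n+1)}\,g^\dagger&\bar n+1\end{pmatrix}.
$$

Transforming to normal modes with occupations $\nu_0,\dots,\nu_K$ preserves $Z$ and shows that $\det(\Gamma+uZ)=(\nu_0+1-u)\prod_{j\ge1}(\nu_j+u)$. Thus

$$
S(RB)=\int_0^1\ln\frac{\det(\Gamma+uZ)}{u^K(1-u)}\,du .
$$

Both determinants are expressed by the function

$$
F(u)=g^\dagger(n+u)^{-1}g=\max_f\frac{G}{N+u\|f\|^2},\tag{6}
$$

where the second form follows from the Cauchy–Schwarz inequality. They equal $\det(n+u)$ multiplied by $1+\bar nF$ and by $1-u+\bar n(1-uF)$, respectively. Therefore

$$
I=\int_0^1\ln\frac{(1+\bar nF)(1-u)}{1-u+\bar n(1-uF)}\,du .\tag{7}
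$$

## 3. Readout scheme

We take a rectangular read pulse with $\xi^2/\chi^2=\rho$ and neglect decoherence until Sec. 4.3. For $f=e^{-pt}$, the Laplace transform of the equations of motion gives

$$
a_{\rm out}[f]=b[\beta]+(1-V)\,a_{\rm in}[f]+\sqrt\rho\,V s_{\rm in}^\dagger[f],\tag{8}
$$

where $b[\beta]$ is the initial spin wave weighted by $\beta$, and

$$
\begin{aligned}
\text{thin:}\quad&V=\frac{\chi^2}{p+\kappa/2},&&\beta=\frac{\chi}{p+\kappa/2},\\
\text{thick:}\quad&V=\frac{1-e^{-\kappa/p}}{1-\rho},&&\beta(z)=\frac{\chi}{p}e^{-\kappa(1-z)/p}.
\end{aligned}
$$

The second line follows because $\chi a-\xi s^\dagger$ and $b$ obey a closed pair of equations. At $\rho=1$ the two lines coincide.

Equation (8) holds for $\mathrm{Re}\,p>0$, with the further condition $\mathrm{Re}\,p>-\kappa/2$ in the thin medium. The response of the thick medium grows at most as $e^{2\sqrt{|\kappa|t}}$, up to a constant. In both media the coefficients for a finite pulse therefore converge in norm to those of Eq. (8) as the pulse is lengthened.

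Let us first examine the filter shaped like the signal. In the thin medium with $\rho<1$ it has $p=\kappa/2$. After normalization,

$$
G=\frac1{1-\rho},\qquad N=\frac{\rho}{(1-\rho)^2},\qquad G-N=\frac{1-2\rho}{(1-\rho)^2}.
$$

The capacity vanishes for $\rho\ge\sqrt2-1$, and entanglement is lost for $\rho\ge1/2$. Stopping the readout early helps only in part. At $\rho=1$, for instance, a flat gate gives $N=G^2/3$ and hence $G-N\le3/4$.

A better choice is $V=1$, which removes the incoming anti-Stokes vacuum from Eq. (8). In the thin medium this means $p=\gamma/2$ with $\gamma=\chi^2+\xi^2$. The filter decays at the *sum* of the two scattering rates, whereas the signal decays at their difference. For $\varphi_0=\sqrt\gamma\,e^{-\gamma t/2}$ we obtain

$$
a_{\rm out}[\varphi_0]=\sqrt{1+\rho}\;b+\sqrt\rho\;s_{\rm in}^\dagger[\varphi_0].\tag{9}
$$

This is a quantum-limited amplifier for every $\rho$. Its noise $N=\rho$ is the smallest that Sec. 2 allows for such an amplifier.

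We now extend Eq. (9) to a whole family of modes. For linear combinations of the filters in Eq. (8), with $\beta$ including all spin-wave modes, both relations in Eq. (4) are equalities. By Eq. (5), the map

$$
W:\;h\mapsto\big(\beta/\sqrt{1+\rho},\,h^+\big)
$$

is then an isometry. An exponential filter gives $h=(1+\rho V)f/(1+\rho)\ne0$. Such functions span a dense subspace of $L^2(0,\infty)$, so $W$ extends to the whole space.

Write $h^+=Th$. On exponentials, $Te^{-pt}=\tau(p)e^{-pt}$ with $\tau=(1-V)/(1+\rho V)$. Explicitly,

$$
\tau_{\rm thin}=\frac{p-\gamma/2}{p+\gamma/2},\qquad
\tau_{\rm thick}=\frac{e^{-\kappa/p}-\rho}{1-\rho e^{-\kappa/p}} .
$$

It follows that $T^\dagger$ multiplies Laplace transforms by $\tau$. Both functions are analytic and bounded in the right half-plane, with unit modulus on the imaginary axis. Hence $T^\dagger$ is an isometry and $TT^\dagger=1$.

For every normalized spin-wave mode $\psi$ there is a function $\varphi_0$ with $W\varphi_0=(\psi,0)$. In the thin medium it is the function in Eq. (9). In the thick medium with $\rho\neq1$, the zeros of $\tau$ are

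$$
p_m=\frac{\kappa}{\ln(1/\rho)+2\pi im},\qquad m\in\mathbb Z,
$$

and all have positive real part. The corresponding spin waves are proportional to $\rho^{1-z}e^{2\pi imz}$ and span a dense subspace of $L^2(0,1)$. An isometry has closed range, which proves the claim. Thus Eq. (9) holds for all longitudinal modes at once, with the same gain. At $\rho=1$ only the uniform mode is read out.

Define $\varphi_k=(T^\dagger)^k\varphi_0$. These functions are orthonormal because $T\varphi_0=0$, and the families built on orthogonal spin waves are mutually orthogonal. For $k\ge1$ we have $T\varphi_k=\varphi_{k-1}$, which exhausts the norm, so $W\varphi_k=(0,\varphi_{k-1})$. In the thin medium they are Laguerre modes,

$$
\varphi_k(t)=\sqrt\gamma\,e^{-\gamma t/2}L_k(\gamma t).
$$

The receiver keeps the first $K$ of these modes. They can be selected, for example, by quantum pulse gates [28]. For $h=\sum_{k<K}x_k\varphi_k$ the output operator is

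$$
c[x]=\sqrt{1+\rho}\,x_0\,b+\sum_{k\ge0}\Big[(1+\rho)x_{k+1}a_k+\sqrt\rho\,(x_k-x_{k+1})s_k^\dagger\Big].\tag{10}
$$

Here $b=b[\psi]$, the modes $a_k=a_{\rm in}[\varphi_k]$ and $s_k^\dagger=s^\dagger_{\rm in}[\varphi_k]$ are independent and in vacuum, and $x_k=0$ for $k\ge K$. We denote this channel from one mode to $K$ modes by $\mathcal C_K$. It depends only on $\rho$.

Finite sums of exponentials and finite pulses reproduce its signal and noise matrices with arbitrary accuracy. The coherent information of a thermal input is continuous in these matrices. Every rate obtained below for $\mathcal C_K$ is therefore approached by designs of finite duration.

## 4. Results

### 4.1 Capacity of the filtered readout

The channel $\mathcal C_K$ is degradable, which means that the receiver can reproduce the output of the environment. To see this, consider the amplifier output and its idler,

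$$
A=\sqrt{1+\rho}\,b+\sqrt\rho\,s_0^\dagger,\qquad \tilde A=\sqrt{1+\rho}\,s_0+\sqrt\rho\,b^\dagger .
$$

Any combination of $b$ and $s_0^\dagger$ is a combination of $A$ and $\tilde A^\dagger$. After orthogonalization against $A$, the remaining $K-1$ outputs involve only $\tilde A$ and the other vacuum modes. Thus $\mathcal C_K$ is a quantum-limited amplifier followed by an isometry that divides the idler between the receiver and the environment. The amplifier is degradable [26]. The receiver can therefore prepare the state of the idler from $A$ and apply the same isometry.

Thermal inputs are then optimal, by the argument of [19]. Let $\omega$ be any input to several copies of $\mathcal C_K$, and let $\theta$ be the product of identical thermal states with the same total mean excitation number. The logarithms of the receiver and environment outputs of $\theta$ are phase-invariant quadratic operators. Their expectation values depend on the input only through that number. Any normal mode that is pure for $\theta$ is pure for all inputs and can be dropped. Hence

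$$
I(\theta)-I(\omega)=D(\omega_B\|\theta_B)-D(\omega_E\|\theta_E)\ge0,\tag{11}
$$

where $D$ is the relative entropy and the inequality is data processing under the degrading map.

It remains to evaluate Eq. (7). For $0<u\le1$, let $y(u)\ge1$ solve

$$
u\,y\,(1-\rho+\rho y)=1,\tag{12}
$$

and put $q=uy\le1$. For the modes in Eq. (10), equality in Eq. (4) gives $N=\rho\|v\|^2$ and $G=2\,\mathrm{Re}\langle f,v\rangle-(1-\rho)\|v\|^2$. Completing the square,

$$
y\,\big(N+u\|f\|^2\big)-G=\|v-qf\|^2/q\ge0 .
$$

The function in Eq. (6) therefore obeys $F_K\le y$. The right-hand side vanishes for the square-summable sequence $x_k=\lambda^k$ with $\lambda=(1-q)/(1+\rho q)$. Truncating this sequence shows that $F_K$ increases to $y$ as $K\to\infty$.

The integrand of Eq. (7) increases with $F$, so monotone convergence applies. Equation (12) gives

$$
1-u=u(y-1)(1+\rho y),\qquad 1-uy=uy\rho(y-1).\tag{13}
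$$

The limiting rate is thus

$$
Q(\bar n)=\int_0^1\ln\frac{(1+\bar ny)(1+\rho y)}{1+\rho(\bar n+1)y}\,du
=\Psi(\bar n)+\Psi(\rho)-\Psi\big(\rho(\bar n+1)\big),\tag{14}
$$

where $\Psi(m)=\int_0^1\ln(1+my)\,du$. Integration by parts, followed by partial fractions, yields

$$
\begin{aligned}
\Psi(m)&=\ln(1+m)+\int_1^\infty\frac{m\,dy}{(1+my)\,y\,(1-\rho+\rho y)}\\
&=\ln(1+m)+m\,\frac{m\ln(1+1/m)-\rho\ln(1/\rho)/(1-\rho)}{(1-\rho)m-\rho},
\end{aligned}\tag{15}
$$

with removable singularities filled in by continuity.

The integrand of Eq. (14) increases with $\bar n$, because $y\ge1$. As $\bar n\to\infty$, the rate therefore rises to $\Psi(\rho)-\ln\rho$. Setting $m=\rho$ in Eq. (15) shows that this limit is Eq. (1).

The single mode of Eq. (9) gives $\ln(1+1/\rho)$ [18]. The higher modes improve on it because they reveal part of the amplifier's idler. When Stokes scattering dominates, the improvement is a factor that grows as $\ln\rho$.

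### 4.2 Optimality among all Hamiltonian designs

We now show that a receiver holding $M$ copies of $\mathcal C_K$ can imitate any design with $M$ signal modes, up to noise that vanishes as $K\to\infty$.

Fix a design and a finite-dimensional space of filters. By Eq. (4), the quadratic form $N-\rho\|v\|^2$ is nonnegative. We may write it as $(1+\rho)\|e\|^2$, with a vector $e$ linear in $f$. Equation (5) then says that

$$
W(h,e)=\big(\beta/\sqrt{1+\rho},\,h^+\big)
$$

is a well-defined linear contraction. We extend it by zero on the orthogonal complement of its domain.

For any pair $(h_0,e)$, define a sequence $J(h_0,e)=(x_0,x_1,\dots)$ of vectors in $\mathbb C^M$ by iteration:

$$
(x_0,h_1)=W(h_0,e),\qquad (x_k,h_{k+1})=W(h_k,0)\quad(k\ge1).
$$

Summing the contraction inequalities over $k$ gives

$$
\|J(h_0,e)\|^2\le\|h_0\|^2+\|e\|^2 .\tag{16}
$$

To the filter $f$ we assign $x=J(h,e)$. Then $x_0=\beta/\sqrt{1+\rho}$. The shifted sequence $x^+=(x_1,x_2,\dots)$ equals $J(h^+,0)$, so $x-x^+=J(v,e)$.

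Insert $x$ in Eq. (10), using one copy of the channel for each of its $M$ components. The operator $c[x]$ has the signal coefficient $\beta$. With empty signal modes, Eqs. (16) and (4) give

$$
\begin{aligned}
\langle c^\dagger c\rangle&=\rho\|x-x^+\|^2\le\rho\|v\|^2+\rho\|e\|^2\le N,\\
\langle cc^\dagger\rangle&=G+(1+\rho)^2\|x^+\|^2\le G+\|\alpha\|^2\le N+\|f\|^2 .
\end{aligned}\tag{17}
$$

Now truncate $x$ to its first $K$ entries. The space of filters is finite-dimensional, so for any $\varepsilon>0$ and large enough $K$ both forms

$$
P=N+\varepsilon\|f\|^2-\langle c^\dagger c\rangle,\qquad
P'=N+(1+\varepsilon)\|f\|^2-\langle cc^\dagger\rangle
$$

are nonnegative. The receiver adds to $c[x]$ vacuum creation operators with Gram form $P$ and vacuum annihilation operators with Gram form $P'$. The resulting operators have commutator $\|f\|^2$, so this is a physical Gaussian operation. Their signal coefficient is $\beta$ and their noise is $N+\varepsilon\|f\|^2$. They therefore reproduce the given design with $\varepsilon$ extra photons of noise per mode.

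Consider any input to $L$ uses of the design, with at most $ML\bar n$ excitations on average. Data processing and Sec. 4.1 bound its coherent information, in the presence of the extra noise, by $ML\,Q(\bar n)$. This bound does not depend on $K$ or $\varepsilon$. Entropy is continuous on states of bounded mean energy, so we may let $\varepsilon\to0$.

No design and no set of filters can therefore exceed $M\,Q(\bar n)$, even with non-Gaussian codes spread over many uses. The scheme of Sec. 3 approaches this value. **The optimal capacity per spin-wave mode is thus Eq. (14) at finite energy and Eq. (1) without an energy constraint.** In particular, shaping the read pulse brings no advantage once the output modes are chosen properly.

### 4.3 Write-in and losses

Suppose that light is first stored at the constant ratio $\rho$. By Eqs. (2) and (3), the atoms respond to the incoming fields only through $a_{\rm in}-\sqrt\rho\,s_{\rm in}^\dagger$. For $\rho\ge1$ this combination is the output of an entanglement-breaking channel, so the capacity is zero. For $\rho<1$, the field

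$$
w=\frac{a_{\rm in}-\sqrt\rho\,s_{\rm in}^\dagger}{\sqrt{1-\rho}}
$$

is the input amplified at the quantum limit with gain $1/(1-\rho)$.

Take $M$ temporal modes of $w$ as the signal modes. Its remaining modes are thermal and independent of them, so Eq. (4) still holds for the readout. By Sec. 4.2, every such memory can be imitated by this amplifier followed by $\mathcal C_K$. The thin medium approaches that composition, because a long write pulse maps one rising exponential mode of $w$ onto $b$.

Two quantum-limited amplifiers in sequence form a quantum-limited amplifier. The composition is therefore degradable by the argument of Sec. 4.1, and Eq. (11) applies. The first amplifier changes $G$ to $G/(1-\rho)$ and adds $\rho G/(1-\rho)$ to $N$. In Eq. (6), the limiting function becomes $F=y/(1-\rho+\rho y)\ge1$. Equation (7) again increases with $\bar n$, and with Eq. (13) its limit is

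$$
Q_{\rm M}=\int_0^1\ln\frac{1+\rho y}{\rho(2-\rho+\rho y)}\,du
=\Psi(\rho)-\Psi\Big(\frac{\rho}{2-\rho}\Big)-\ln[\rho(2-\rho)] .
$$

Using Eq. (15), the capacity of the complete memory is

$$
Q_{\rm M}=\frac{2}{2-\rho}\ln\frac2\rho-\ln4,\qquad \rho<1 .\tag{18}
$$

It is positive whenever anti-Stokes scattering is the stronger process. Table 1 compares the rates.

**Table 1.** Unconstrained capacities in qubits per mode. A long readout into the signal-shaped mode has zero capacity already at $\rho=1/2$.

| $\rho$ | One filter, Eq. (9) | Readout, Eq. (1) | Complete memory, Eq. (18) |
|---|---|---|---|
| 1/4 | 2.32 | 2.67 | 1.43 |
| 1/2 | 1.58 | 2 | 0.67 |
| 1 | 1 | 1.44 | 0 |
| 4 | 0.32 | 0.67 | 0 |

Finally, let the spin wave lose excitations at the rate $\Gamma_\downarrow$ and gain them at the rate $\Gamma_\uparrow$, as happens through spontaneous emission. Let the optical transmission to the receiver be $\eta_0$.

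In the thin medium, all loss channels combine into one input field and all gain channels into another. The readout is then exactly the ideal one with ratio $\rho'$, followed by pure loss with transmission $\eta$, where

$$
\rho'=\frac{\xi^2+\Gamma_\uparrow}{\chi^2+\Gamma_\downarrow},\qquad
\eta=\frac{\eta_0\chi^2}{\chi^2+\Gamma_\downarrow}.
$$

The mode of Eq. (9), built from the total rates, has $G=\eta(1+\rho')$ and $N=\eta\rho'$. Hence $G-N=\eta$, independently of the Stokes coupling.

A single-mode Gaussian channel has positive quantum capacity if and only if it is not antidegradable (see [27] and the proofs cited there). Conversely, any channel followed by a loss of at least one half is antidegradable. The lossy readout therefore has positive capacity **exactly when $\eta>1/2$**, at every detuning. It never breaks entanglement for $\eta>0$. Its two-way assisted capacity is then positive too, as for every phase-insensitive single-mode Gaussian channel that does not break entanglement [29].

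In the thick medium, the two rates replace $p$ by $p'=p+(\Gamma_\downarrow-\Gamma_\uparrow)/2$ in $V$ and $\beta$. They also add Langevin terms with the spatial profile $\beta(z)$. Choose $p'=p_0=\chi^2/Q_{\rm R}$, so that $V=1$ and $\int_0^1|\beta|^2dz=(1+\rho)/2p'$. For $\eta_0=1$ the normalized filter has $G=(1+\rho)p/p'$ and $N=\rho+\Gamma_\uparrow(1+\rho)/2p'$. Thus

$$
G-N=1-\frac{(1+\rho)Q_{\rm R}}{2}\,\frac{\Gamma_\downarrow}{\chi^2},
$$

and the required condition $p>0$ holds whenever this is positive. The capacity is positive if $\chi^2/\Gamma_\downarrow>(1+\rho)Q_{\rm R}$. For spontaneous emission, the left-hand side is proportional to the optical depth, and at $\rho=1$ it need only exceed 2.

## 5. Conclusions

We have determined the best that Hamiltonian design can achieve in phase-matched readout through the anti-Stokes field. One passive filter turns the noisy gain observed in [3] into quantum-limited amplification. A sequence of such filters approaches the exact capacity, which no other design can exceed. Stokes scattering reduces this capacity but does not make it vanish at any finite coupling ratio.

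The amplifier noise itself remains. Reaching the capacity requires quantum error correction, and an unencoded photon is not restored by filtering. Our results are theoretical and assume linearized atomic dynamics. With losses we have obtained thresholds, but the exact capacity remains open.

The upper bound concerns vacuum inputs, phase matching and a discarded Stokes field. It does not cover phase mismatch, absorption of the Stokes light, or a two-mode squeezer acting on both output colors. Where a suppression method acts by lowering the effective ratio $\rho$, as in a bad cavity [9], the filters can be applied on top of it. Equations (1) and (18) then state how many qubits that suppression is worth.
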